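\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}

\begin{document}

\centerline{\large\bf Gluon-induced asymmetry of the strange sea}
\centerline{\large\bf in a thermal medium}

\vspace{18pt}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}
\begin{center}{\large\bf Abstract}\end{center}

We calculate the leading QCD contribution to the energy difference $\delta=E_s-E_{\bar s}$ in a thermal medium with an excess of $u$ and $d$ quarks. It comes from three-gluon exchange, but is of order $\alpha_s^2(\mu_u+\mu_d)$ because the gluons are Bose enhanced. We obtain it in closed form for a quark at rest and for an ultrarelativistic quark, and it is negative in both cases. Extrapolated to the thermal model of the nucleon of Li, Zhang and Ma, it is of MeV size, whereas their gauge-boson contribution is a few keV at most. We also evaluate their kaon-exchange term at all momenta and show that for constituent masses its sign is opposite to the one they reported. Finally we derive the gluon-induced $s(x)-\bar s(x)$ of the medium to leading logarithmic accuracy and show that its second moment is negative.

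\bigskip
\centerline{PACS numbers: 11.10.Wx, 12.38.Bx, 12.38.Mh, 14.20.Dh}

\section{Introduction and Motivation}

The nucleon has no net strangeness, but its strange quarks and antiquarks need not behave alike. Ji and Tang \cite{Ji} described a possible difference by two effective masses. Li, Zhang and Ma \cite{LZM} proposed an origin for it. They treated the nucleon as a thermal medium whose net $u$ and $d$ content shifts the energies of $s$ and $\bar s$ differently. For quarks at rest they found a splitting of at most a few keV from $W$ and $Z$ exchange, which they called the short-distance effect, and of $+(10$--$100)$ MeV from kaon exchange, the long-distance effect. Gluon exchange was not included.

One or two gluons indeed cannot tell $s$ from $\bar s$. Three gluons in the symmetric colour state $d^{abc}$ can. The main purpose of this work is to calculate the resulting splitting. We also reconsider the kaon term, and we ask what gluon exchange does to the momentum distributions.

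Most work on the strange asymmetry concerns the moment $S^-=\int dx\,x[s(x)-\bar s(x)]$. The meson-cloud mechanism \cite{ST,BM} has been developed into a chiral effective theory calculation, which gives $-0.07\le10^3S^-\le1.12$ \cite{Wang}. In the statistical parton model the asymmetry is fitted to data \cite{BSB}. Catani, de Florian, Rodrigo and Vogelsang \cite{Catani} showed that the colour structure $d^{abc}d^{abc}$ generates an asymmetry through three-loop evolution.

In thermal QCD the $d^{abc}$ three-gluon vertex is known both for static fields \cite{KPS,HLP} and in real time \cite{BL}. The work closest to ours is that of Blaizot, Iancu and Rebhan \cite{BIR}, who used the static vertex to obtain the flavour off-diagonal susceptibility at order $\alpha_s^3\ln(1/\alpha_s)$. Thermal mass shifts of a heavy quark have been computed at zero and at finite chemical potential \cite{BGVP,CS}. They come from the gluon two-point function and are the same for quark and antiquark. To our knowledge the splitting, which turns out to be of lower order than the effects in Refs.~\cite{Catani,BIR}, has not been calculated before.

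\section{The Formulation}

The medium has temperature $T$ and zero net strangeness. The light quarks and antiquarks have the distributions
\begin{equation}
f_\pm(\omega)=\frac1{e^{(\omega\mp\mu_q)/T}+1},\qquad q=u,d,
\end{equation}
and we write $\mu\equiv\mu_u+\mu_d$. To model a proton of volume $V=4\pi R^3/3$ one imposes
\begin{equation}\label{nq}
6\int\frac{d^3k}{(2\pi)^3}(f_+-f_-)=\frac{N_q}{V},\qquad N_u=2,\quad N_d=1,
\end{equation}
where the factor 6 counts spin and colour. Then $\mu_u,\mu_d>0$. We study $\delta=E_s-E_{\bar s}$ at equal momenta. At zero momentum this is the $\delta m$ of Ref.~\cite{LZM}.

For gluon exchange we work at leading order of resummed perturbation theory, with $g^2=4\pi\alpha_s\ll1$, fixed $\mu_q/T$, and massless $u$ and $d$ quarks. The Debye mass is
\begin{equation}\label{mD}
m_D^2=g^2\Big[\Big(1+\frac{N_f}6\Big)T^2+\frac{\mu_u^2+\mu_d^2}{2\pi^2}\Big],
\end{equation}
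with $N_f=3$ for $m_s\ll T$ and $N_f=2$ for $m_s\gg T$. The case $m_s\sim T$ is treated after Eq.~(\ref{F}). The strange chemical potential is of order $g^6\mu\ln(1/g)$, as Sec.~\ref{sec:x} shows, and matters only there.

\subsection{The short-distance contribution}

\subsubsection{Reduction to a three-point function}

A quark of energy $E\gg m_D$ and velocity $v^\nu=(1,\mathbf v)$ propagates through gluon fields of momentum $\sim m_D$ with the eikonal amplitude
\begin{equation}
W_s(t)=\frac13\Big\langle{\rm tr}\,P\exp\Big[-ig\int_0^tdt'\,v\cdot A(vt')\Big]\Big\rangle .
\end{equation}
The splitting is $\delta=i\,\partial_t\ln(W_s/W_{\bar s})$ at $t\gg1/m_D$. The common mass shift and damping cancel in this ratio.

By charge conjugation, $W_{\bar s}$ is $W_s$ with the chemical potentials reversed, so we need the odd part of $\ln W_s$. The one-point function of $A^a$ vanishes by colour symmetry. The two-point function, proportional to $\delta^{ab}$, and the $f^{abc}$ part of the three-point function are invariant under $A\to-A^T$, and hence even. The first odd term is the $d^{abc}$ part of the three-point function, generated by a light-quark loop.

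That loop equals $d^{abc}/4$ times the corresponding Abelian loop. On the strange line the symmetry of $d^{abc}$ removes the path ordering and leaves $d^{abc}/12$. The colour factor is therefore
\begin{equation}
C=\frac{d^{abc}d^{abc}}{48}=\frac5{18}.
\end{equation}
The cubic term of $\ln W_s$ is $(i/6)\,C\,G_3\,t$, and
\begin{equation}\label{G3}
\delta_g=-\frac C3\,G_3,\qquad
G_3=\int dt_1dt_2\,\langle U(0)U(vt_1)U(vt_2)\rangle_c .
\end{equation}
Here $U=g\,v\cdot A$ is an Abelian field with the resummed gluon propagator and the three-point vertex of unit-charge $u$ and $d$ quarks. The gauge-dependent part of each propagator is proportional to its momentum $k^\nu$. It drops out, because $v\cdot k=0$ on the line and the Abelian vertex is transverse.

This is a three-loop graph, and for hard gluons it is of order $g^6\mu$. It has two independent gluon momenta, however, and each gains a Bose factor $T/m_D$ when it is soft. The region where both are soft gives $g^6\mu T^2/m_D^2\sim g^4\mu$. Regions with one soft momentum are smaller by at least $m_D/T$, and each further soft loop costs $g^2T/m_D$. Equation (\ref{G3}) with soft gluons is thus the complete leading term, with relative corrections of order $g$ up to logarithms. The integrals below converge at both short and long distances, as this counting requires.

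We shall use the screened potential and its integral along a straight line,
\begin{equation}
Y(r)=\frac{e^{-m_Dr}}{4\pi r},\qquad
y(b)=\int dz\,Y=\frac{K_0(m_Db)}{2\pi},\qquad r^2=b^2+z^2 .
\end{equation}
The known Bessel moment $\int_0^\infty du\,uK_0^3(u)=\frac34L$ \cite{BBBG} gives
\begin{equation}\label{y3}
\frac13\int d^2b\,y^3=\frac{L}{16\pi^2m_D^2},\qquad
L=\sum_{n\ge0}\Big[\frac1{(3n+1)^2}-\frac1{(3n+2)^2}\Big].
\end{equation}

\subsubsection{An ultrarelativistic quark}

For $|\mathbf v|\to1$ we use a result of Caron-Huot \cite{CH}. The soft contribution to a correlator of any number of fields on the plane $x^0=x^3$ equals the correlator, at the same spatial points, of the static three-dimensional theory. The nonstatic modes can be ignored when this contribution is ultraviolet finite.

The static cubic vertex contains only $A_0$ \cite{KPS,HLP,BL}. It follows from shifting $\mu_q\to\mu_q-U$ in the density $\mu_qT^2/3+\mu_q^3/(3\pi^2)$ of one colour. With an external charge density $j$, the field equation is
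\begin{equation}
(-\nabla^2+m_D^2)U=g^2\Big(j+\frac{\mu}{\pi^2}U^2\Big).
\end{equation}
The source enters the statistical weight as $\exp(-\int jU/T)$, so the third cumulant is $T^2$ times the second derivative of $U$ with respect to $j$:
\begin{equation}\label{static}
\langle U(\mathbf x_1)U(\mathbf x_2)U(\mathbf x_3)\rangle_c
=\frac{2\mu}{\pi^2}\,g^6T^2\int d^3x\prod_{i=1}^3Y(|\mathbf x-\mathbf x_i|).
\end{equation}
We put the three points on the $z$ axis and integrate over two of them. This gives
\begin{equation}\label{fast}
\delta_g(1)=-\frac{2C\mu}{\pi^2}\,g^6T^2\cdot\frac13\int d^2b\,y^3 .
\end{equation}

\subsubsection{A quark at rest}

Now let $\mathbf v=0$ and $m_s\gg m_D$. The points in Eq.~(\ref{G3}) are timelike separated, so a real-time calculation is needed. Write the fields on the two branches of the closed time path as $U_{1,2}=U_r\pm U_a/2$. The source is a constant point charge. Since $G_3$ is a tree graph of the resummed theory, we need the effective action only for time-independent, spherically symmetric scalar potentials.

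For such fields the light-quark loop is a potential scattering problem. Each incoming partial wave is occupied independently with probability $f_\pm$. If it is occupied, it contributes $e^{-i\varphi_\pm}$, where $\varphi_\pm$ is the difference of its scattering phases on the two branches. This is the counting argument of Levitov and Lesovik \cite{LL}. The relevant angular momenta are $pb\sim T/m_D\gg1$, so the sum over partial waves becomes an integral over impact parameters. The logarithm of the fermion determinant per unit time is
\begin{equation}\label{LL}
\Omega_q=\sum_{q,\pm}\int\frac{p^2dp}{\pi^2}\int d^2b\,
\ln\big[1+f_\pm(e^{-i\varphi_\pm}-1)\big].
\end{equation}

At leading order in $m_D/T$ the cubic vertex is that of classical particles, with spin entering only as a multiplicity \cite{BL}. We may therefore take $\varphi_\pm=\Phi[\pm U_2]-\Phi[\pm U_1]$, with the WKB phase
\begin{equation}\label{WKB}
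\Phi[U]=2\int dr\sqrt{(p-U)^2-p^2b^2/r^2}\;-\;(U=0).
\end{equation}
The potential enters only through $b^2\to b^2+r^2Q/p^2$, where $Q=2pU-U^2$. Expanding in $Q$ gives the eikonal series \cite{Wallace},
\begin{align}
\Phi&=-\frac1{2p}\int dz\,Q-\frac1{4p^3}\frac{\partial}{\partial b^2}\int dz\,r^2Q^2+\dots\nonumber\\
&=-\int dz\,U-\frac1{2p}\,b\partial_b\int dz\,U^2+O(U^3).
\end{align}
In the second line we used $\partial_{b^2}\int dz\,r^2U^2=\frac12(1+b\partial_b)\int dz\,U^2$. Hence
\begin{equation}\label{phi}
\varphi_\pm=\pm\chi+\frac1p\,b\partial_b\int dz\,U_aU_r+\dots,\qquad \chi(b)=\int dz\,U_a .
\end{equation}
The cubic part of $\varphi_\pm$ is needed only after integration over $b$. Equation (\ref{WKB}) gives $\int d^2b\,\Phi=\int d^3x\,[(p-U)^3-p^3]/(3p^2)$, so that
\begin{equation}\label{phi3}
\int d^2b\,\varphi_\pm\Big|_{\rm cubic}=\pm\frac1{p^2}\int d^3x\,\Big(U_aU_r^2+\frac1{12}U_a^3\Big).
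\end{equation}
The $U_a^3$ term is smaller than the $\chi^3$ term below by $m_D^2/T^2$, up to a logarithm, and we drop it.

The logarithm in Eq.~(\ref{LL}) expands as
\begin{equation}
-if\varphi+\frac T2f'\varphi^2+\frac{iT^2}6f''\varphi^3+\dots,
\end{equation}
where primes denote $\partial_p$. For $\hat f=f_+-f_-$ one has exactly
\begin{equation}
\int_0^\infty dp\,\hat f=\mu_q,\qquad
\int_0^\infty dp\,p\hat f'=-\mu_q,\qquad
\int_0^\infty dp\,p^2\hat f''=2\mu_q .
\end{equation}
With Eqs.~(\ref{phi}) and (\ref{phi3}), the cubic part of $\Omega_q$ is therefore
\begin{equation}\label{O3}
\Omega_3=\frac\mu{\pi^2}\Big[-i\!\int\! d^3x\,U_aU_r^2
-T\!\int\! d^2b\,\chi\,b\partial_b\!\int\! dz\,U_aU_r
+\frac{iT^2}3\!\int\! d^2b\,\chi^3\Big].
\end{equation}
The three terms describe nonlinear screening, the deflection of the particles that carry the charge fluctuations, and the skewness of those fluctuations.

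The quadratic terms follow in the same way. Including all screening particles with their colour factors makes their coefficient the full $m_D^2$. Together with the free field action and the source, they give
\begin{equation}\label{O2}
\Omega_2=-iU_r(0)+\frac i{g^2}\int d^3x\,U_a(-\nabla^2+m_D^2)U_r
-\frac{Tm_D^2}{2g^2}\int d^2b\,\chi^2 .
\end{equation}
The source also couples to $U_a/2$, but this is a correction of relative order $m_D/T$.

The angular average of $\chi$ at fixed $r$ has the Fourier transform $(\pi/k)U_a(k)$. The stationary point of $\Omega_2$ is thus
\begin{equation}\label{saddle}
U_a=g^2Y,\qquad U_r=-ig^2T\rho,\qquad
\rho(k)=\frac{\pi m_D^2}{k(k^2+m_D^2)^2}.
\end{equation}
Two checks can be made here. First, $\rho(r=0)=1/4\pi$, so the stationary value is $\Omega_2=-g^2T/8\pi$. With the colour factor $C_F$ this is the known damping rate of a static quark \cite{Pisarski}. Second, a constant $U_r$ must act on the $\chi^2$ term as the shift $\mu_q\to\mu_q-U_r$. In the Abelian loop this produces $(T\mu/\pi^2)U_r\int d^2b\,\chi^2$, which agrees with the second term of Eq.~(\ref{O3}).

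The tree graph $(i/6)G_3$ equals $\Omega_3$ evaluated on the fields (\ref{saddle}). In its second term we integrate by parts in $b$, which replaces $y$ by $-(2+b\partial_b)y$, and then average over directions. Writing $\bar y(r)$ for the angular average of $y$, we obtain
\begin{equation}\label{rest}
\delta_g(0)=-\frac{2C\mu}{\pi^2}\,g^6T^2
\Big\{\frac13\int d^2b\,y^3+\int d^3x\,Y\rho\,\big[\rho-(2+r\partial_r)\bar y\big]\Big\}.
\end{equation}

\subsubsection{The radial integral and the result}

Set $m_D=1$ and define
\begin{equation}
h(r)=\int_0^\infty dk\,\frac{\sin kr}{k^2+1},\qquad
h''=h-\frac1r,\qquad
\int_0^\infty dr\,e^{-\sigma r}h=\frac{\ln\sigma}{\sigma^2-1}.
\end{equation}
This function is $O(r\ln r)$ at small $r$ and behaves as $1/r$ at large $r$. Fourier transformation gives $\bar y=h/(2\pi r)$ and $\rho=(h-rh')/(4\pi r)$. The second integral in Eq.~(\ref{rest}) is then $-X/(16\pi^2)$, where
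\begin{equation}\label{X}
X=\int_0^\infty\frac{dr}r\,e^{-r}(h-rh')(h+3rh').
\end{equation}

Let $P(\sigma)$, $B(\sigma)$ and $\Lambda(\sigma)$ be the Laplace transforms of $h^2$, $h'^2$ and $h/r$. Then
\begin{equation}
X=\int_1^\infty P\,d\sigma+P(1)+3B'(1),\qquad
\Lambda(\sigma)=\int_\sigma^\infty\frac{\ln t\,dt}{t^2-1}.
\end{equation}
The differential equation for $h$ implies $r(h'^2-h^2)'=-2h'$ and $(h^2)''=2h'^2+2h^2-2h/r$. Transforming these two identities gives
\begin{equation}
B-P=\frac Z\sigma,\qquad
(\sigma^2-4)P=\frac{2Z}\sigma-2\Lambda,\qquad
Z(\sigma)=\int_0^\sigma\frac{2t\ln t\,dt}{t^2-1},
\end{equation}
where the integration constant is fixed by the finiteness of $B-P$ at $\sigma=0$.

At $\sigma=1$ we have $Z=\pi^2/12$, $\Lambda=\pi^2/8$, $Z'=1$ and $\Lambda'=-1/2$. Therefore $P(1)=\pi^2/36$, $P'(1)=2\pi^2/27-1$ and $B'(1)=-\pi^2/108$. In particular $P(1)+3B'(1)=0$. Integrating the remaining term by parts, we find
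\begin{equation}
X=-\frac{\pi^2}{12}\ln3-\frac12(J_-+J_+),\qquad
J_\pm=\int_1^\infty\frac{\ln\sigma\,\ln|1\pm2/\sigma|}{\sigma\pm1}\,d\sigma .
\end{equation}

In $J_-$ we put $\sigma=1+t$ and map $t>1$ to $1/t$:
\begin{equation}
J_-=\int_0^1\frac{dt}t\,[2\ln(1+t)-\ln t]\ln\frac{1-t}{1+t}
=\Big(-\frac54-\frac12-\frac74\Big)\zeta(3)=-\frac72\zeta(3).
\end{equation}
In $J_+$ we write the numerator as
$\frac14\ln^2[\sigma(\sigma+2)]-\frac14\ln^2[\sigma/(\sigma+2)]-\ln^2\sigma$.
With a common upper cutoff on $\sigma$, we substitute $t=1/[\sigma(\sigma+2)]$, $t=\sigma/(\sigma+2)$ and $t=1/\sigma$ in the three terms. The cutoff cancels and leaves
\begin{equation}
J_+=\frac58\zeta(3)-\frac{\ln^33}{24}
+\frac18\int_0^{1/3}dt\,\ln^2t\,\Big(\frac1{1+t}+\frac2{1-t}\Big).
\end{equation}
The last integral equals $[13\zeta(3)+\ln^33]/3$, by the identities \cite{Lewin}
\begin{align}
2{\rm Li}_2(\tfrac13)-{\rm Li}_2(-\tfrac13)&=\tfrac16\pi^2-\tfrac12\ln^23,\nonumber\\
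2{\rm Li}_3(\tfrac13)-{\rm Li}_3(-\tfrac13)&=\tfrac{13}6\zeta(3)-\tfrac16\pi^2\ln3+\tfrac16\ln^33 .
\end{align}
Thus $J_+=\frac76\zeta(3)$ and $X=\frac76\zeta(3)-\frac{\pi^2}{12}\ln3$.

Equations (\ref{y3}), (\ref{fast}) and (\ref{rest}) now give our main result,
\begin{equation}\label{main}
\boxed{\;\delta_g(v)=-\frac59\Big(\frac{\alpha_s}\pi\Big)^2\,
\frac{g^2T^2}{m_D^2}\,(\mu_u+\mu_d)\,F(v)\;}
\end{equation}
with
\begin{equation}\label{F}
F(0)=L-\frac76\zeta(3)+\frac{\pi^2}{12}\ln3\simeq0.2825,\qquad
F(1)=L\simeq0.7813 .
\end{equation}
The ratio $g^2T^2/m_D^2$ does not depend on $g$, so the splitting is of order $\alpha_s^2$. In both limits the quark lies below the antiquark.

If $m_s\sim T$, the strange part of $m_D^2$ must be computed with its mass. The only other change is that the last term of Eq.~(\ref{O2}) acquires a factor $\eta$, the mean inverse speed of the particles weighted by their contribution to $m_D^2$. Then $\rho\to\eta\rho$, and the same integrals add $(\eta-1)^2X-\eta(\eta-1)\pi^2/54$ to $F(0)$. The value of $F(1)$ is unchanged.

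\subsection{The long-distance effects}

We turn to the kaon-exchange graph of Ref.~\cite{LZM}. As in that work, the medium contains no real kaons, and the vertex is that of the chiral quark model \cite{MG},
\begin{equation}
{\cal L}=f_{kqs}\,\bar q\gamma^\nu\gamma_5s\,\partial_\nu K+{\rm h.c.},\qquad
f_{kqs}=\frac{g_A}{\sqrt2f}.
\end{equation}
Let $p=(E,\mathbf p)$ be the strange momentum, $k$ the light momentum, and $l=p-k$. The two vertices supply $l^\nu l^\lambda$. The loop integral of Ref.~\cite{LZM} contains $g^{\nu\lambda}l^2$ in its place, and we shall see that the difference matters.

The thermal part of the propagator puts $k$ on shell, and there
\begin{equation}
(\gamma\!\cdot\! p+m_s)\,\gamma\!\cdot\! l\,\gamma_5\,(\gamma\!\cdot\! k+m_q)
=(m_s+m_q)(\gamma\!\cdot\! p+m_s)\gamma_5(\gamma\!\cdot\! k+m_q).
\end{equation}
The vertex therefore acts as a pseudoscalar coupling $g_K=f_{kqs}(m_s+m_q)$. For a medium particle of momentum $(\omega,\mathbf k)$ define
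\begin{equation}
\nu=E\omega-\mathbf p\cdot\mathbf k,\qquad D=M_K^2-m_s^2-m_q^2 .
\end{equation}
The spin traces are $4(\nu-m_sm_q)$ for exchange with a quark and $4(\nu+m_sm_q)$ for annihilation with an antiquark. The energy shift is
\begin{equation}
\Delta E_s=g_K^2\sum_q\int\frac{d^3k}{(2\pi)^3\,2E\omega}
\Big[f_+\frac{\nu-m_sm_q}{2\nu+D}+f_-\frac{\nu+m_sm_q}{2\nu-D}\Big].
\end{equation}
Its sign can be checked by level repulsion: $2\nu-D=(p+k)^2-M_K^2$, and an $s\bar q$ pair lying above the kaon is pushed up. For $\bar s$ we interchange $f_+$ and $f_-$. The difference is
\begin{equation}\label{dK}
\delta_K(p)=-g_K^2\big[M_K^2-(m_s-m_q)^2\big]\sum_q\int\frac{d^3k}{(2\pi)^3}\,
\frac{\nu}{E\omega}\,\frac{f_+-f_-}{4\nu^2-D^2},
\end{equation}
with a principal value if the denominator has a zero.

Suppose that $|m_s-m_q|<M_K<m_s+m_q$, as is the case for constituent masses. Since $\nu\ge m_sm_q$,
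\begin{equation}
4\nu^2-D^2\ge\big[(m_s+m_q)^2-M_K^2\big]\big[M_K^2-(m_s-m_q)^2\big]>0 .
\end{equation}
Moreover $f_+>f_-$, and the positive factor $\nu/(E\omega)$ has angular average one. Using Eq.~(\ref{nq}), we conclude that for every momentum and temperature
\begin{equation}\label{bound}
-\frac{g_K^2}{2V\,[(m_s+m_q)^2-M_K^2]}\le\delta_K(p)<0 .
\end{equation}
At $p=0$ the function $1/(4m_s^2\omega^2-D^2)$ is convex in $\omega$. Jensen's inequality then gives
\begin{equation}\label{jensen}
\delta_K(0)\le-\frac{g_K^2\,[M_K^2-(m_s-m_q)^2]}{2V\,(4m_s^2\bar\omega^2-D^2)},
\end{equation}
where $\bar\omega$ is the mean energy with weight $\sum_q(f_+-f_-)$.

\subsection{The momentum distributions}\label{sec:x}

We now return to weakly coupled QCD and calculate $s(x)-\bar s(x)$ for a volume $V$ of the medium with total mass $M$. We take $m_s\lesssim T$, with $xM$ and the renormalization scale of order $T$. The method extends that of Ref.~\cite{BIR} from the total number to the distribution.

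The gauge-invariant operator that defines $s(x)$ has an extent of order $1/T$, over which the static soft field is constant. In a constant field $U=gA_0^at^a$, the colour-averaged occupation numbers of $s$ and $\bar s$ are $\frac13{\rm tr}\,n(E\pm U\mp\mu_s)$, where $n(E)=1/(e^{E/T}+1)$. The lowest operator odd under charge conjugation is ${\rm tr}\,U^3$. Operators with more fields or derivatives are suppressed by powers of $g$, and the hard region contributes at order $g^6\mu$ with no logarithm of $g$. From Eq.~(\ref{static}), cut off at $r\sim1/T$,
\begin{equation}
\kappa\equiv\frac13\langle{\rm tr}\,U^3\rangle
=\frac{2C\mu}{\pi^2}g^6T^2\int d^3x\,Y^3
=\frac{20}{9\pi}\,\alpha_s^3T^2\mu\Big[\ln\frac T{m_D}+O(1)\Big].
\end{equation}

Put $w=n(1-n)$, so that $n'=-w/T$ and $n'''=-w(1-6w)/T^3$. To leading logarithmic accuracy the difference of the occupation numbers is
\begin{equation}
\Delta(p)=\frac{2\mu_s}T\,w-\frac\kappa{3T^3}\,w(1-6w).
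\end{equation}
For $\mu_s=m_s=0$ this gives the net density $-\kappa/\pi^2$. The off-diagonal susceptibility is then $-\frac5{144}(g/\pi)^6T^2\ln(1/g)$, in agreement with Ref.~\cite{BIR}. This also checks $C$ and the sign of Eq.~(\ref{static}).

The condition of zero net strangeness fixes $\mu_s=\kappa(1-\lambda)/(6T^2)$, and then
\begin{equation}\label{Delta}
\Delta(p)=\frac{2\kappa}{T^3}\,w\Big(w-\frac\lambda6\Big),\qquad
\lambda=\frac{6\int d^3p\,w^2}{\int d^3p\,w}.
\end{equation}
The light-cone distribution is
\begin{equation}
s(x)-\bar s(x)=6V\int\frac{d^3p}{(2\pi)^3}\,\frac{E+p_z}E\,
\delta\Big(x-\frac{E+p_z}M\Big)\Delta
=\frac{3VM^2x}{2\pi^2}\int_{\epsilon}^\infty dE\,\Delta,
\end{equation}
where $\epsilon=xM/2+m_s^2/(2xM)$. Since $w\,dE=-T\,dn$, the integral is elementary:
\begin{equation}\label{sx}
s(x)-\bar s(x)=\frac{VM^2\kappa}{2\pi^2T^2}\;x\,n(\epsilon)\,
\big[3n(\epsilon)-2n^2(\epsilon)-\lambda\big].
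\end{equation}
As in any grand-canonical description there is an exponential tail beyond $x=1$, and we take moments over all $x>0$.

The function $w$ decreases strictly with $p$, and $\lambda/6$ is an average of $w$. Hence $\Delta$ changes sign exactly once, from positive to negative, at some momentum $p_0$. The weight in the second moment is $a(p)=E+p^2/(3E)$, the angular average of $(E+p_z)^2/E$, and it increases with $p$. Because $\int d^3p\,\Delta=0$,
\begin{equation}
S^-=\frac{6V}M\int\frac{d^3p}{(2\pi)^3}\,[a(p)-a(p_0)]\,\Delta(p)<0 .
\end{equation}
For $m_s=0$ one finds $\lambda=1-6/\pi^2$ and
\begin{equation}\label{S}
S^-=-\frac{80}{9\pi^3}\Big[2\ln2-\frac{9\zeta(3)}{\pi^2}\Big]\,
\alpha_s^3\ln\frac T{m_D}\;\frac{VT^3\mu}M .
\end{equation}
In this case Eq.~(\ref{sx}) is positive below $x\simeq3.55\,T/M$ and negative above it.

\section{The Numerical Results}

The numbers in this section follow by substitution in the formulas above.

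\subsection{For the short-distance effects}

For massless light quarks Eq.~(\ref{nq}) reads $\mu_qT^2+\mu_q^3/\pi^2=N_q/V$. We take $T=150$ MeV, $N_f=3$ and $\eta=1$, with the range of radii used in Ref.~\cite{LZM}. Equation (\ref{main}) gives the following values, with energies in MeV.
\begin{center}
\begin{tabular}{c|cc|cc}
$R$ (fm)&$\mu_u$&$\mu_d$&$\delta_g(0)/\alpha_s^2$&$\delta_g(1)/\alpha_s^2$\\\hline
1.00&148&79&$-2.3$&$-6.4$\\
0.75&284&171&$-4.1$&$-11.4$\\
0.50&551&388&$-5.9$&$-16.4$
\end{tabular}
\end{center}
The splittings are the same for the neutron. For $\alpha_s=0.5$ the splitting at rest is $-(0.6$--$1.5)$ MeV. This is about three orders of magnitude larger than the weak contribution, which is $0.09$--$0.8$ keV in the proton and $0.4$--$3$ keV in the neutron \cite{LZM}. At such a coupling $m_D$ is no longer small compared with $T$ or $m_s$, so the figure is an extrapolation and indicates only the order of magnitude.

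\subsection{For the long-distance effects}

We use $M_K=495$ MeV and the parameters of Ref.~\cite{LZM}, $g_A=0.75$ and $f=111.5$ MeV.

For the constituent masses $m_s=500$ MeV and $m_q=350$ MeV, Eq.~(\ref{bound}) gives
\begin{equation}
0<-\delta_K(p)\le31.4\ {\rm MeV}\times(1\ {\rm fm}/R)^3 .
\end{equation}
If $\bar\omega\le700$ MeV, Eq.~(\ref{jensen}) adds $-\delta_K(0)\ge7.0\ {\rm MeV}\times(1\ {\rm fm}/R)^3$. The order of magnitude found in Ref.~\cite{LZM} survives, but the sign is reversed.

For the current masses $m_s=150$ MeV and $m_q=6$ MeV, Eq.~(\ref{dK}) gives
\begin{equation}
\delta_K(0)=2.3\ {\rm MeV}\times\Big(\frac{1\ {\rm fm}}R\Big)^3
\Big\langle\frac1{1-\omega^2/\omega_*^2}\Big\rangle,\qquad\omega_*=742\ {\rm MeV},
\end{equation}
where the brackets denote a principal-value average with weight $\sum_q(f_+-f_-)$. The prefactor is small because $g_K^2\propto(m_s+m_q)^2$. For $R\simeq1$ fm it is of the same order as the gluon term.

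\section{Discussions and Summary}

The gluon-induced energy splitting is of order $\alpha_s^2$, while the asymmetry of the distributions is of order $\alpha_s^3\ln(1/\alpha_s)$. A dilute gas shows why the two can differ. The shift of a spectral line involves $\int d^2b\,\sin\varphi$ \cite{Baranger}, whereas equilibrium quantities involve $\int d^2b\,\varphi$ \cite{BU}. The cubic term of the sine, which is the $\chi^3$ term of Eq.~(\ref{O3}), has no equilibrium counterpart. One should therefore not insert $\delta_g$ into a Fermi function, or identify it with a mass parameter fitted to parton distributions. The quantity to compare with distributions is Eq.~(\ref{sx}).

Equations (\ref{main}) and (\ref{sx}) are the leading terms of weakly coupled thermal QCD and contain no model parameters. Equation (\ref{main}) applies equally to charm and bottom quarks in a baryon-rich plasma. The splitting is smaller than the thermal width, of order $g^2T$, so it is a displacement of two overlapping peaks. We have not calculated $F(v)$ at intermediate velocities, the corrections of relative order $g$, or the non-logarithmic term in the distribution.

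The application to the nucleon also rests on the thermal model, which ignores confinement and finite size. The sign in Eq.~(\ref{S}) is thus a statement about the medium. It agrees with the sign generated by three-loop evolution \cite{Catani}, but it does not replace the hadronic calculation of Ref.~\cite{Wang}. The kaon result refers to one-kaon exchange, and vector mesons or thermal kaons would add further terms.

In summary, gluon exchange separates $s$ from $\bar s$ in a medium with net light quarks, and does so already at order $\alpha_s^2$. The coefficients at rest and at the speed of light are given by Eq.~(\ref{F}). Kaon exchange between constituent quarks acts in the same direction at every momentum, so that both mechanisms give $E_s<E_{\bar s}$. To leading logarithmic accuracy, gluon exchange also makes the antistrange distribution harder than the strange one.

\begin{thebibliography}{99}
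\bibitem{Ji} X. Ji and J. Tang, Phys. Lett. B {\bf 362}, 182 (1995).
\bibitem{LZM} X.-Q. Li, X.-B. Zhang and B.-Q. Ma, ``Asymmetry of strange sea in nucleons,'' hep-ph/0111183.
\bibitem{ST} A. I. Signal and A. W. Thomas, Phys. Lett. B {\bf 191}, 205 (1987).
\bibitem{BM} S. J. Brodsky and B.-Q. Ma, Phys. Lett. B {\bf 381}, 317 (1996).
\bibitem{Wang} X. G. Wang {\it et al.}, arXiv:1602.06646 and arXiv:1610.03333. For a nonlocal formulation see Y. Salamu {\it et al.}, arXiv:1907.08551.
\bibitem{BSB} C. Bourrely, J. Soffer and F. Buccella, hep-ph/0702221.
\bibitem{Catani} S. Catani, D. de Florian, G. Rodrigo and W. Vogelsang, Phys. Rev. Lett. {\bf 93}, 152003 (2004).
\bibitem{KPS} C. P. Korthals Altes, R. D. Pisarski and A. Sinkovics, Phys. Rev. D {\bf 61}, 056007 (2000).
\bibitem{HLP} A. Hart, M. Laine and O. Philipsen, Nucl. Phys. B {\bf 586}, 443 (2000).
\bibitem{BL} D. B\"odeker and M. Laine, JHEP {\bf 09}, 029 (2001), hep-ph/0108034.
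\bibitem{BIR} J.-P. Blaizot, E. Iancu and A. Rebhan, Phys. Lett. B {\bf 523}, 143 (2001), hep-ph/0110369.
\bibitem{BGVP} N. Brambilla, J. Ghiglieri, A. Vairo and P. Petreczky, arXiv:0804.0993.
\bibitem{CS} S. Carignano and J. Soto, arXiv:2009.07090.
\bibitem{BBBG} D. H. Bailey, J. M. Borwein, D. Broadhurst and M. L. Glasser, J. Phys. A {\bf 41}, 205203 (2008).
\bibitem{CH} S. Caron-Huot, Phys. Rev. D {\bf 79}, 065039 (2009), arXiv:0811.1603, Sec.~3.
\bibitem{LL} L. S. Levitov and G. B. Lesovik, JETP Lett. {\bf 58}, 230 (1993).
\bibitem{Wallace} S. J. Wallace, Ann. Phys. (N.Y.) {\bf 78}, 190 (1973).
\bibitem{Pisarski} R. D. Pisarski, Phys. Rev. D {\bf 47}, 5589 (1993).
\bibitem{Lewin} L. Lewin, {\it Polylogarithms and Associated Functions} (North-Holland, 1981).
\bibitem{MG} A. Manohar and H. Georgi, Nucl. Phys. B {\bf 234}, 189 (1984).
\bibitem{Baranger} M. Baranger, Phys. Rev. {\bf 111}, 481 (1958).
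\bibitem{BU} E. Beth and G. E. Uhlenbeck, Physica {\bf 4}, 915 (1937).
\end{thebibliography}

\end{document}
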